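\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of uniform pointwise bounds]
{A short proof of uniform pointwise bounds for matrix coefficients on semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be an excellent representation, on a vector space $V$, of a semisimple group $G$ of positive rank over a local field $k$ of characteristic $0$. For unitary representations of $G\ltimes_\rho V$ with no non-zero $V$-fixed vector, Z.~J.~Wang bounded the $K$-finite matrix coefficients on $G$ by an explicit root of the Harish-Chandra function. We give a short proof of this theorem, based on a dimension count in the flag variety $G/B$ and the Cauchy--Schwarz inequality. It shows moreover that the root of order $\dim_k G/B$ suffices for every $V$.
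\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $k$ is a local field of characteristic $0$ and $G$ is a connected semisimple \emph{almost $k$-algebraic group} of positive $k$-rank. As in \cite{Wang}, this means a connected semisimple Lie group with finite center when $k=\RR$, and the group of $k$-points of a connected semisimple algebraic $k$-group otherwise.

\subsection{Finite-dimensional representations of $G$}
Let $V\neq 0$ be a finite-dimensional $k$-vector space and $\rho:G\to GL(V)$ a representation, continuous if $k=\RR$ and $k$-rational otherwise.

\begin{definition}
We call $\rho$ \emph{excellent} if no non-compact almost $k$-simple factor of $G$ fixes a non-zero vector of $V$.
\end{definition}

This paper concerns the decay along $G$ of matrix coefficients of $G\ltimes_\rho V$ when $\rho$ is excellent. Howe and Tan \cite[Chapter V]{HT} treated $SL(2,\RR)\ltimes\RR^2$ by means of the spectral measure of $\RR^2$, and the groups $SL(2,k)\ltimes k^2$ and $SL(2,k)\ltimes k^3$ appear in the work of Oh \cite{Oh}. The general theorem is due to Wang \cite{Wang}. Its proof covers certain thin cones in the dual of $V$ by sets with many disjoint $K$-translates, using an explicit description of the maximal compact subgroup $K$ for each type of field. Approximation by the regular representation of $K\ltimes V$ then yields an $L^p$ estimate. This is made pointwise by the theorem of Cowling, Haagerup and Howe \cite{CHH}, and reducible $V$ are handled with direct integrals.

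Konstantoulas \cite{Ko} later applied Wang's estimates to multiple mixing. For real groups, precise integrability results for $L^2(V)$ and $L^2(G/H)$ have been obtained from volume estimates by Benoist and Kobayashi \cite{BK} and by Benoist and Liang \cite{BL}. We use none of these results.

\subsection{Main results}
Fix a maximal $k$-split torus $D$, a minimal parabolic subgroup $B\supset D$ and a good maximal compact subgroup $K$ (Section \ref{sec:cartan}). Write $\Phi$ for the set of roots, $\Phi^+$ for the positive ones, $\omega_1,\dots,\omega_n$ for the simple ones and $\mathfrak g_\alpha$ for the root spaces. In additive notation the modular function of $B$ is $\delta_B=\sum_{\alpha\in\Phi^+}(\dim_k\mathfrak g_\alpha)\,\alpha$.

Decompose $V=\bigoplus_i V_i$ into irreducible representations. Let $\Phi_i$ be the set of weights of $D$ on $V_i$, including $0$ if it occurs. Let $\lambda_i$ and $\varrho_i$ be the highest and lowest weights, and $E_i\subset V_i$ the weight space of $\lambda_i$. Put $\mathfrak q_i=3^{2-\sharp\Phi_i}$ if $\dim E_i=1$, and $\mathfrak q_i=3^{1-\sharp\Phi_i}$ otherwise.

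\begin{definition}\label{def:p}
With $\Lambda(\Phi_i)=\frac{\mathfrak q_i}{2}(\lambda_i-\varrho_i)$, let
\[
p_{(G,V,\Phi)}=\max_{i,j}\ \frac{\text{coefficient of $\omega_j$ in $\delta_B$}}{\text{coefficient of $\omega_j$ in $\Lambda(\Phi_i)$}}.
\]
\end{definition}

For $k=\CC$ the examples in \cite{Wang} count real dimensions in $\delta_B$. That convention doubles $p_{(G,V,\Phi)}$, so it is covered by what follows.

A vector $v$ in a unitary representation $\Pi$ is \emph{$K$-finite} if the span of $\Pi(K)v$ has finite dimension, which we denote by $d_v$.

\begin{definition}
Given a positive function $\Psi$ on $G$, we say that $\Pi$ is \emph{$(K,\Psi)$ bounded on $G$} if
\[
\abs{\langle\Pi(g)v,w\rangle}\leq (d_vd_w)^{1/2}\,\Psi(g)
\]
for all $g\in G$ and all $K$-finite unit vectors $v,w$.
\end{definition}

Let $\Xi_G$ be the Harish-Chandra function (Section \ref{sec:HC}). Our aim is a short proof of the main theorem of \cite{Wang}.

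\begin{theorem}[{Wang \cite[Theorem 1.4]{Wang}}]\label{th:wang}
Suppose that $\rho$ is excellent and that $\Pi$ is a unitary representation of $G\ltimes_\rho V$ with no non-zero $V$-fixed vector. Then $\Pi$ is $(K,\Xi_G^{1/m})$ bounded on $G$ for every integer $m\geq\frac12p_{(G,V,\Phi)}$.
\end{theorem}

We prove a stronger statement, whose exponent does not depend on $V$. Put
\[
\ell=\dim_kG/B=\sum_{\alpha\in\Phi^+}\dim_k\mathfrak g_\alpha .
\]

\begin{theorem}\label{th:main}
Under the hypotheses of Theorem \ref{th:wang}, $\Pi$ is $(K,\Xi_G^{1/\ell})$ bounded on $G$.
\end{theorem}

One always has $\ell\leq\frac12p_{(G,V,\Phi)}$ (Lemma \ref{le:weights}). For the standard representation of $Sp(2n,\RR)$, for instance, these two numbers are $n^2$ and $\frac12 3^{2n-2}n(n+1)$. We do not claim that $\ell$ is optimal. Separate computations in \cite[Section 8]{Wang} do better for several standard representations, including this one.

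The idea is the following. A linear form on $V$ has a zero set in $G/B$, consisting of the translates of the highest weight space on which it vanishes. Since $G/B$ has dimension $\ell$, a generic $\ell$-tuple of forms has finitely many common zeros, and if it has none then its orbit map is proper. In both cases the tuple determines a probability measure on $G/B$, equivariantly. The Cauchy--Schwarz inequality then bounds the $\ell$-th power of a matrix coefficient by an integral over $G/B$, and this integral is $\Xi_G$. The argument is the same for all $k$ and for reducible $V$. Beyond the structure theory recalled in Section \ref{sec:prelim}, the only representation theory it needs is the spectral theorem for abelian groups.

Several of its ideas are borrowed. The spectral measure is the starting point of \cite{HT} and \cite{Wang}, and the extreme weight spaces are already central in \cite{Wang}. Tensor powers are used in \cite{CHH} to pass from $\Xi_G$ to its roots, and their study through generic points of a power of a $G$-space goes back to Howe and Moore \cite{HM}. The dimension count is the usual one for general translates (compare \cite{Kl}). Equivariant maps to measures on $G/B$ are familiar from the theory of amenable actions \cite{Zi}, and our last step is a form of Herz's majorization principle \cite{He}. What we add is the construction of such a map from exactly $\ell$ linear forms (Proposition \ref{po:beta}), which replaces all the quantitative analysis in \cite{Wang}.

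\section{Preliminaries on almost $k$-algebraic groups}\label{sec:prelim}

For the standard facts quoted in this section and in Section \ref{sec:HC}, see \cite{Kn} in the archimedean case and \cite{BT,Si} in the non-archimedean case.

\subsection{Cartan decomposition and the big cell}\label{sec:cartan}
Let $D^+$ be the set of $a\in D$ with $\abs{\omega_j(a)}\geq1$ for all $j$. A subset of $D^+$ on which all the $\abs{\omega_j}$ are bounded is relatively compact. All we need of the good maximal compact subgroup $K$ are the Iwasawa and Cartan decompositions
\[
G=KB=KD^+FK,
\]
where $F\subset G$ is finite. In particular $Y=G/B$ is compact and carries a unique $K$-invariant probability measure $\nu$.

Let $\mathfrak u^-=\bigoplus_{\alpha\in\Phi^+}\mathfrak g_{-\alpha}\cong k^\ell$. The map $u\mapsto\exp(u)B$ is a homeomorphism of $\mathfrak u^-$ onto a dense open subset of $Y$ of full measure, the \emph{big cell}. There $\nu$ has the same null sets as the Haar measure of $k^\ell$. By a \emph{chart} we mean a translate $\{h\exp(u)B:u\in\mathfrak u^-\}$ of the big cell, where $h\in G$, identified with $k^\ell$ through $u$. Finitely many charts cover $Y$. Since $d\rho(u)$ is nilpotent,
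\begin{equation}\label{eq:poly}
\rho(h\exp u)=\rho(h)\exp(d\rho(u))\quad\text{is a polynomial in }u.
\end{equation}

\subsection{Roots and weights}\label{sec:weights}
Put $E=\bigoplus_iE_i$. This subspace is $B$-stable, and its $G$-translates span $V$ because each $V_i$ is irreducible. The space $V_i$ is generated from $E_i$ by $\mathfrak u^-$, and the Lie algebra $\mathfrak u^-$ is generated by the $\mathfrak g_{-\omega_j}$. Hence every element of $\Phi_i$ can be reached from $\lambda_i$ by subtracting one simple root at a time, without leaving $\Phi_i$.

From now on $\rho$ is excellent.

\begin{lemma}\label{le:weights}
\begin{enumerate}
\item For each $i$, $\abs{\lambda_i(a)}\to\infty$ as $a\to\infty$ in $D^+$.
\item $\ell\leq\frac12p_{(G,V,\Phi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to show that each $\omega_j$ has a positive coefficient in $\lambda_i$. The space $\mathfrak g_{\omega_j}$ does not annihilate $V_i$, since the ideal it generates is the Lie algebra of a non-compact almost $k$-simple factor. So the coefficient of $\omega_j$ is a non-constant function on $\Phi_i$. Its mean, with multiplicities, is $0$, because $G$ acts on $V_i$ with determinant $1$. Its maximum, attained at $\lambda_i$, is therefore positive. Likewise its minimum, attained at $\varrho_i$, is negative, so the denominators in Definition \ref{def:p} are positive.

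(2) Write $p=p_{(G,V,\Phi)}$, and let $\hgt$ denote the sum of the coefficients of the simple roots. A chain of weights from $\lambda_i$ down to $\varrho_i$ shows that $\hgt(\lambda_i-\varrho_i)\leq\sharp\Phi_i-1$. Since $t-1\leq3^{t-2}$ for every integer $t$,
\[
\ell\leq\hgt\delta_B\leq p\,\hgt\Lambda(\Phi_i)\leq\frac p2\,3^{2-\sharp\Phi_i}(\sharp\Phi_i-1)\leq\frac p2.\qedhere
\]
\end{proof}

\section{Preliminaries on matrix coefficients}

We write $g\mu$ for the push-forward of a measure $\mu$ by $g$, and $\mu^\ell$ for the product of $\ell$ copies of $\mu$.

\subsection{The Harish-Chandra function}\label{sec:HC}
For $g\in G$ we have $g\nu=c_g^2\,\nu$, where $c_g$ is a positive continuous function on $Y$. By definition, $\Xi_G$ is the diagonal matrix coefficient of the constant function $1$ in the quasi-regular representation on $L^2(Y,\nu)$. Thus
\begin{equation}\label{eq:Xi}
\Xi_G(g)=\int_Yc_g\,d\nu=\int_Yc_g^{-1}\,d(g\nu),\qquad 0<\Xi_G(g)\leq1.
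\end{equation}

\subsection{Spectral measures}
The group $G$ acts on the dual space $V^*$ by $g\chi=\chi\circ\rho(g)^{-1}$. A non-trivial unitary character of $k$ identifies $V^*$ with the Pontryagin dual of $V$. Let $\Pi$ be as in Theorem \ref{th:wang}, acting on a Hilbert space $\mathcal H$. By the spectral theorem \cite[Theorem D.3.1]{BHV}, $\Pi|_V$ is the Fourier transform of a unique projection-valued measure $P$ on $V^*$. Uniqueness gives $\Pi(g)P(A)\Pi(g)^{-1}=P(gA)$, and $P(\{0\})=0$ because $V$ fixes no non-zero vector. So for a unit vector $v$, the formula $\mu_v(A)=\langle P(A)v,v\rangle$ defines a probability measure on $V^*\setminus\{0\}$, and
\begin{equation}\label{eq:cov}
\mu_{\Pi(g)v}=g\mu_v\qquad(g\in G).
\end{equation}

\begin{lemma}\label{le:spectral}
Let $v,w\in\mathcal H$ be unit vectors.
\begin{enumerate}
\item If $v$ is $K$-finite, then $\mu_v\leq d_v\,\bar\mu_v$ for some $K$-invariant probability measure $\bar\mu_v$ on $V^*\setminus\{0\}$.
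\item If $\phi>0$ is a Borel function on $(V^*)^\ell$ with $\phi$ and $\phi^{-1}=1/\phi$ bounded, then
\[
\abs{\langle v,w\rangle}^{2\ell}\leq\int\phi^{-1}\,d\mu_v^\ell\cdot\int\phi\,d\mu_w^\ell.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar\mu_v$ be the average of $\mu_e$ as $e$ runs through an orthonormal basis, containing $v$, of the span of $\Pi(K)v$. Being a normalized trace, this average is the same for every orthonormal basis of the span. It is therefore $K$-invariant, by \eqref{eq:cov}.

(2) Let $Q$ be the projection-valued measure of $V^\ell$ acting on $\mathcal H^{\otimes\ell}$, and $T=\int\phi^{1/2}\,dQ$. The spectral measures of $v^{\otimes\ell}$ and $w^{\otimes\ell}$ are $\mu_v^\ell$ and $\mu_w^\ell$. Apply the Cauchy--Schwarz inequality to $\langle v,w\rangle^\ell=\langle T^{-1}v^{\otimes\ell},Tw^{\otimes\ell}\rangle$.
\end{proof}

\section{Analysis of zero sets in $G/B$}

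\subsection{Notation}\label{sec:notation}
Let $X=(V^*)^\ell$, with the diagonal action of $G$. For $\chi\in V^*$ and $x=(x_1,\dots,x_\ell)\in X$ put
\[
Z(\chi)=\{gB\in Y:\chi(\rho(g)E)=0\},\qquad Z(x)=Z(x_1)\cap\dots\cap Z(x_\ell).
\]
These sets are well defined because $E$ is $B$-stable. They are closed, and they depend equivariantly on $\chi$ and $x$. By \eqref{eq:poly}, they meet every chart in a Zariski closed subset of $k^\ell$.

For open $O\subset Y$, the function $x\mapsto\sharp(Z(x)\cap O)$ is Borel. Indeed, the tuples $(x,y_1,\dots,y_r)$ with distinct $y_1,\dots,y_r\in Z(x)\cap O$ form a locally closed subset of $X\times Y^r$. This subset is $\sigma$-compact, hence so is its projection to $X$. In particular
\[
X_0=\{x\in X:Z(x)\text{ is finite, possibly empty}\}
\]
is a $G$-invariant Borel set.

\begin{proposition}\label{po:beta}
There is a Borel family $(\beta_x)_{x\in X_0}$ of probability measures on $Y$ such that $\beta_{gx}=g\beta_x$ for all $g\in G$. For every $K$-invariant probability measure $\mu$ on $V^*\setminus\{0\}$ and every $g\in G$, the measure $g\mu^\ell$ is carried by $X_0$ and
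\begin{equation}\label{eq:bary}
\int_{X_0}\beta_x\,d(g\mu^\ell)(x)=g\nu.
\end{equation}
\end{proposition}

For $SL(2,k)$ acting on $k^2$, the space $Y$ is the projective line and $\beta_x$ is the point mass at $\ker x$. The general case rests on two lemmas.

\subsection{Finite and empty zero sets}

\begin{lemma}\label{le:finite}
If $\mu$ is a $K$-invariant probability measure on $V^*\setminus\{0\}$, then $\mu^\ell(X_0)=1$.
\end{lemma}

\begin{proof}
Let $\chi\neq0$. The translates of $E$ span $V$, so the closed set $Z(\chi)$ is not all of $Y$. It therefore meets the dense big cell in a proper Zariski closed subset, and $\nu(Z(\chi))=0$. Now the function $y\mapsto\mu\{\chi:y\in Z(\chi)\}$ on $Y$ is $K$-invariant, hence constant, and by Fubini's theorem its $\nu$-integral is $0$. Thus any given point of $Y$ lies outside $Z(\chi)$ for $\mu$-almost every $\chi$.

Fix a chart $S_0\cong k^\ell$, with its Zariski topology, and put $S_r=S_{r-1}\cap Z(x_r)$ for $1\leq r\leq\ell$. Given $x_1,\dots,x_{r-1}$, pick a point in each of the finitely many irreducible components of $S_{r-1}$. For almost every $x_r$ the set $Z(x_r)$ misses all these points, and then $S_r$ is empty or $\dim S_r<\dim S_{r-1}$. After $\ell$ such steps, $S_\ell$ is empty or of dimension $0$, hence finite. Finiteness of $S_\ell=Z(x)\cap S_0$ is a Borel condition on $x$, so by Fubini's theorem it holds $\mu^\ell$-almost everywhere. The lemma follows, since finitely many charts cover $Y$.
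\end{proof}

Fix norms on $V$ and $k^\ell$. Regard $x\in X$ as a linear map $V\to k^\ell$, and let $N_x(g)$ be the operator norm of $x\rho(g)$.

\begin{lemma}\label{le:proper}
If $Z(x)=\emptyset$, then $N_x(g)\to\infty$ as $g\to\infty$ in $G$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a basis of $E$ made of bases of the $E_i$. The continuous function $\kappa\mapsto\max_{e\in\mathcal B}\norm{x\rho(\kappa)e}/\norm{e}$ has no zero on $K$, so its minimum $\epsilon$ is positive. An element $a\in D^+$ acts on $E_i$ by the scalar $\lambda_i(a)$. Hence, for $g\in\kappa aFK$ with $\kappa\in K$,
\[
\epsilon\min_i\abs{\lambda_i(a)}\leq N_x(\kappa a)\leq N_x(g)\max_{h\in FK}\norm{\rho(h)^{-1}}.
\]
Now use the Cartan decomposition and Lemma \ref{le:weights}(1).
\end{proof}

\subsection{Proof of Proposition \ref{po:beta}}
Let $x\in X_0$. If $Z(x)\neq\emptyset$, let $\beta_x$ be the uniform probability measure on $Z(x)$. If $Z(x)=\emptyset$, the non-empty open set
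\[
A_x=\{h\in G:N_x(h)<1+\inf N_x\}
\]
is relatively compact by Lemma \ref{le:proper}. In this case restrict Haar measure to $A_x$, normalize it, and let $\beta_x$ be its image in $G/B$. Since $Z(gx)=gZ(x)$ and $A_{gx}=gA_x$, we have $\beta_{gx}=g\beta_x$.

For open $O\subset Y$, the function $x\mapsto\beta_x(O)$ is Borel. In the first case this follows from Section \ref{sec:notation}. In the second it follows from Fubini's theorem, as $x\mapsto\inf N_x$ is upper semicontinuous. So the family is Borel.

By Lemma \ref{le:finite}, $\mu^\ell$ and its translates are carried by $X_0$. The measure $\int\beta_x\,d\mu^\ell(x)$ is a $K$-invariant probability measure on $Y$, so it equals $\nu$. Applying $g$ gives \eqref{eq:bary}.\qed

\section{Matrix coefficients of $G\ltimes_\rho V$ on $G$}

\subsection{Proof of Theorem \ref{th:main}}
Fix $g\in G$ and $K$-finite unit vectors $v,w$. Define
\[
\phi(x)=\int_Yc_g\,d\beta_x\qquad(x\in X_0),
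\]
and put $\phi=1$ outside $X_0$. Both $\phi$ and $\phi^{-1}$ are bounded, and Jensen's inequality gives $\phi(x)^{-1}\leq\int c_g^{-1}\,d\beta_x$ on $X_0$. Take $\bar\mu_v$ and $\bar\mu_w$ from Lemma \ref{le:spectral}(1). By \eqref{eq:bary} and \eqref{eq:Xi},
\begin{align*}
\int\phi^{-1}\,d(g\bar\mu_v^\ell)&\leq\int_Yc_g^{-1}\,d(g\nu)=\Xi_G(g),\\
\int\phi\,d\bar\mu_w^\ell&=\int_Yc_g\,d\nu=\Xi_G(g).
\end{align*}
We also have $\mu_{\Pi(g)v}\leq d_v\,g\bar\mu_v$, by \eqref{eq:cov}, and $\mu_w\leq d_w\,\bar\mu_w$. Lemma \ref{le:spectral}(2), applied to $\Pi(g)v$ and $w$, therefore yields
\[
\abs{\langle\Pi(g)v,w\rangle}^{2\ell}\leq(d_vd_w)^\ell\,\Xi_G(g)^2.
\]
Taking the root of order $2\ell$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{th:wang}}
Lemma \ref{le:weights}(2) gives $m\geq\ell$. As $0<\Xi_G\leq1$, it follows that $\Xi_G^{1/\ell}\leq\Xi_G^{1/m}$, and Theorem \ref{th:main} applies.\qed

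\end{document}
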